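\documentclass[12pt,a4paper,leqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sg}{\mathrm{sg}}
\newcommand{\CCoh}{{\mathcal C}oh}
\newcommand{\EEnd}{{\mathcal E}nd}
\newcommand{\hO}{\widehat{\Omega}}
\DeclareMathOperator{\Spl}{Spl}
\DeclareMathOperator{\PSpl}{PSpl}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
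\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\im}{im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Non-perfect sheaves on singular K3s]{Mukai's theorem for arbitrary simple sheaves on singular K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fantechi and Mir\'o-Roig extended Mukai's symplectic structure to the moduli space of perfect simple sheaves on a singular K3 surface, under a smoothability assumption which has since been removed. We remove the restriction to perfect sheaves. On every reduced projective K3 surface, the moduli space of all simple sheaves is Poisson. The sheaves with a given class in the singularity category form a nonempty, smooth, locally closed symplectic subspace; the zero class gives the perfect sheaves. The class also determines the transversal Poisson singularity. There are locally finitely many symplectic leaves exactly when the surface has at worst ADE singularities.
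\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Throughout, $X$ is a K3 surface in the sense of \cite{FM}: a connected, reduced, projective Gorenstein surface over $\CC$ such that $\omega_X\cong\cO_X$ and $H^1(\cO_X)=0$. It need not be irreducible, normal or smoothable. We fix a trivialization of $\omega_X$. We write $\Spl$ for the algebraic space of all simple sheaves on $X$, with its natural (possibly nonreduced) structure, and $\PSpl$ for the open subspace of perfect ones.

For smooth $X$, Mukai \cite{Mu} proved that $\Spl$ is smooth and symplectic. Fantechi and Mir\'o-Roig \cite[Theorem 1.1]{FM} showed that, in positive rank, $\PSpl$ is always smooth and has a nondegenerate $2$-form, which is closed under a smoothability assumption. That assumption is no longer needed: using the shifted symplectic structures of \cite{PTVV}, Lampetti and Morstabilini \cite{LM} recover and extend the results of \cite{FM} on every K3 surface. All these results concern perfect objects. They cannot hold verbatim for $\Spl$, since the skyscraper sheaves form a component isomorphic to $X$.

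Our main result is the form that Mukai's theorem takes with no assumption on the sheaves or on $X$. Let $D_\sg(X)=D^b(\Coh X)/\Perf(X)$ be the singularity category. For an isomorphism class $\sigma$ of objects of $D_\sg(X)$ put
\[
\Spl_\sigma=\{F\in\Spl \mid F\cong\sigma\text{ in }D_\sg(X)\},\qquad c(\sigma)=\dim\big(\End_\sg(\sigma)/\CC\cdot\id\big).
\]
In particular $\Spl_0=\PSpl$ and $c(0)=0$.

\begin{theorem}\label{main}
Let $X$ be any K3 surface.
\begin{enumerate}
\item The algebraic space $\Spl$ has a natural Poisson structure (Theorem \ref{poisson}).
\item For every $\sigma$, the set $\Spl_\sigma$ is nonempty and locally closed. With its reduced structure it is smooth, of dimension $\dim\Ext^1(F,F)-c(\sigma)$ at $F$ (Proposition \ref{strata}).
\item The connected components of the spaces $\Spl_\sigma$ are the symplectic leaves of $\Spl$. Thus every $\Spl_\sigma$ is a symplectic algebraic space. On $\Spl_0$ the symplectic form is the Serre duality pairing (Section \ref{secleaves}).
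\item The Poisson structure is nondegenerate at $F$ if and only if $\dim\End_\sg(F)\le1$. In this case $\Spl$ itself is smooth and symplectic near $F$ (Section \ref{secleaves}).
\end{enumerate}
\end{theorem}

The perfect sheaves need not be dense in $\Spl$, and $\Spl$ can have nonreduced isolated points (Example \ref{nodes}). So the bracket cannot be obtained from $\PSpl$ by continuity. The singularity category also governs the directions transversal to the leaves.

\begin{theorem}\label{slice}
For every $\sigma$ there is a formal Poisson germ $\Sigma_\sigma$, of embedding dimension $c(\sigma)$, with the following property. For every $F\in\Spl_\sigma$, the formal completion of $\Spl$ at $F$ is Poisson isomorphic to the product of $\Sigma_\sigma$ with a symplectic formal polydisc.
\end{theorem}

Thus, up to a symplectic factor, the singularity of $\Spl$ at $F$ depends only on the class $\sigma$, whatever the rank and the Chern classes of $F$. For normal surfaces we can say more.

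\begin{theorem}\label{normal}
(1) If $X$ is normal, every $\Spl_\sigma$ contains a reflexive sheaf $F$. The leaf through such an $F$ has dimension $2-\chi(\EEnd F)$. As a formal scheme, $\Sigma_\sigma$ is cut out in the product of the miniversal deformation spaces of the stalks $F_x$, $x\in\Sing X$, by the single residue equation \eqref{residue}.

(2) For any K3 surface $X$, the partition of $\Spl$ into the spaces $\Spl_\sigma$ is locally finite if and only if $X$ has at worst ADE singularities. In this case the normalization of the closure of every leaf has symplectic singularities in the sense of Beauville \cite{Be}.
\end{theorem}

The closest earlier results on non-perfect sheaves concern ADE singularities. Ishii \cite{Is} studied the deformation spaces of reflexive modules over them, with and without fixed determinant, and their stratification by isomorphism type. Papallo \cite{Pa} considered Gieseker moduli spaces on ADE K3 surfaces, for a primitive Mukai vector, invertible determinant and general polarization. He proved that their normalizations are primitive symplectic varieties with a symplectic resolution.

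Theorem \ref{main} is modelled on the case of a smooth Poisson surface \cite{Bo,Ra}, where the leaves are obtained by fixing the derived restriction to the anticanonical curve. Keller and Scherotzke \cite{KS} described the strata of graded quiver varieties through a singularity category. The existence of a bracket is also suggested by the theory of pre-Calabi--Yau structures \cite{KTV,Ye}, which we do not use.

Our method is to study the scheme of classes $e\in\Ext^3(F,G)$ whose cone is perfect. Mukai's form of the cone is a closed $2$-form on this scheme, and the projections to $F$ and to $G$ behave like a dual pair in the sense of Weinstein \cite{We}. This gives the Jacobi identity in Section \ref{secpoisson}, and the leaves and slices in Section \ref{secstrata}. Section \ref{secnormal} contains the proof of Theorem \ref{normal} and an example.

\section{Notation and preliminary results}

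Points of spaces locally of finite type over $\CC$ are closed points. Yoneda products are written by juxtaposition, omitting shifts and identity factors. Tensor products of complexes are derived.

\subsection{Families and charts}
Let $R$ be a Noetherian $\CC$-algebra and $X_R=X\times\Spec R$. A \emph{family} over $R$ is an $R$-flat coherent sheaf $F$ on $X_R$. Families form an algebraic stack $\CCoh$, locally of finite type. The open substack of simple sheaves is a $\mathbb G_m$-gerbe over the algebraic space $\Spl$ of \cite{AK}. For an $R$-module $N$, the group $\Ext^1(F,F\otimes N)$ classifies the deformations of $F$ over the trivial square-zero extension $R\oplus N$.

Let $\xi:R\to N$ be a derivation and $(E,\partial)$ a bounded above complex of coherent sheaves on $X_R$. Contracting the Atiyah class \cite{Il} with $\xi$ gives the Kodaira--Spencer class $\kappa_E(\xi)\in\Ext^1(E,E\otimes N)$. It commutes with morphisms in the derived category and with base change. For a family, it is the class of the pullback along $\id+\xi:R\to R\oplus N$. If $\xi$ is $R'$-linear and the terms of $E$ are pullbacks of families over $R'$, it is represented by $\xi(\partial)$.

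Let $R$ be of finite type. A family $F$ over $S=\Spec R$ is \emph{complete} if $S\to\CCoh$ is smooth. Then $\kappa_F:\Der(R,N)\to\Ext^1(F,F\otimes N)$ is surjective for all $N$. We call $(S,F)$ a \emph{chart} if the sheaves $F_s$ are simple and $S\to\Spl$ is \'etale. Charts are complete, their maps $\kappa_F$ are bijective, and countably many of them cover $\Spl$.

\subsection{Traces and duality}
Our trivialization of $\omega_X$ gives an isomorphism $\int:H^2(\cO_X)\to\CC$. For a perfect complex $P$ on $X_R$, the trace followed by $\int$ is a map
\[
\Tr:\Ext^2(P,P\otimes N)\to H^2(\cO_X)\otimes N=N.
\]
For classes $u,v$ between perfect complexes we have $\Tr(uv)=(-1)^{\deg u\deg v}\Tr(vu)$, see \cite{Il} or \cite[Section 10.1]{HL}.

If $F$ is a family, then $C=\RHom(P,F)$ is a perfect complex of $R$-modules and $H^k(C\otimes N)=\Ext^k(P,F\otimes N)$. Grothendieck duality for $X_R\to\Spec R$, applied to $P^\vee\otimes F$, says that composition and trace induce an isomorphism
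\begin{equation}\label{duality}
\RHom(F,P)[2]\cong\RHom(P,F)^\vee .
\end{equation}
Only $P$ has to be perfect here.

\begin{lemma}\label{represent}
Every natural transformation $\Ext^1(P,F\otimes N)\to N$ of functors of the $R$-module $N$ has the form $v\mapsto\Tr(av)$ with $a\in\Ext^1(F,P)$.
\end{lemma}
\begin{proof}
Represent $C$ by a bounded complex of finitely generated projective modules. The functor $N\mapsto Z^1(C\otimes N)$ is represented by the cokernel of $(C^2)^\vee\to(C^1)^\vee$. By Yoneda's lemma the transformation is induced by a linear form on $C^1$. This form vanishes on coboundaries, so it defines a class in $H^{-1}(C^\vee)$. Now apply \eqref{duality}.
\end{proof}

\subsection{The singularity category}
A morphism in $D^b(\Coh X)$ becomes invertible in $D_\sg(X)$ if and only if its cone is perfect. It becomes zero if and only if it factors through a perfect complex. The next lemma is a global version of Buchweitz's comparison of Ext with Tate cohomology \cite{Bu}.

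\begin{lemma}\label{tate}
For coherent sheaves $F,G$ on $X$ there is a long exact sequence
\[
\to\Ext^{2-k}(G,F)^*\to\Ext^k(F,G)\to\Hom_\sg(F,G[k])\to\Ext^{1-k}(G,F)^*\to
\]
In particular $\Ext^3(F,G)=\Hom_\sg(F,G[3])$.
\end{lemma}
\begin{proof}
Let $Q\to G$ be a resolution by vector bundles and $Q_m\subset Q$ the subcomplex of terms of degree $>-m$. The quotient $Q/Q_m$ has cohomology only in degree $-m$. Hence for perfect $P$ and fixed $k$ we have $\Ext^k(P,Q/Q_m)=0$ when $m\gg0$. It follows that
\[
\varinjlim_m\Ext^k(F,Q/Q_m)\to\Hom_\sg(F,G[k])
\]
is bijective. It is surjective because, for any $G\to G'$ with perfect cone, the map $G\to Q/Q_m$ factors through $G'$ when $m\gg0$. It is injective because a map factoring through a perfect complex dies in the limit.

Now take the limit of the long exact sequences of the triangles $Q_m\to G\to Q/Q_m$. By \eqref{duality}, for $m\gg0$ we have $\Ext^k(F,Q_m)=\Ext^{2-k}(Q_m,F)^*=\Ext^{2-k}(G,F)^*$.
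\end{proof}

\begin{lemma}\label{exist}
Every object of $D_\sg(X)$ is isomorphic to a simple torsion-free sheaf.
\end{lemma}
\begin{proof}
As $X$ is Gorenstein, the object is isomorphic to a maximal Cohen--Macaulay sheaf $M$ \cite[Proposition 1.23]{O1}. We may assume that $\cO_X$ is a direct summand of $M$. The sheaf $M$ is torsion-free, and locally free on the smooth locus. Choose finitely many distinct smooth points $x_i$ and hyperplanes $H_i$ in the fibres $M(x_i)$ so that the algebra of endomorphisms of $M$ preserving all $H_i$ has the least possible dimension.

By minimality, an element $\phi$ of this algebra preserves every hyperplane at every other smooth point, so it is a scalar there. This scalar is the component of $\phi$ in $\End(\cO_X)=\CC$. Hence $\phi\in\CC\cdot\id$.

Let $F$ be the kernel of $M\to\bigoplus M(x_i)/H_i$. Every endomorphism of $F$ extends to $M$, which is locally free near the $x_i$, and the extension preserves the $H_i$. So $F$ is simple. Finally, $M/F$ is perfect.
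\end{proof}

\subsection{Two properties of perfect complexes}
Let $E$ be perfect on $X_R$ and let $d:R\to\Omega_R$ be the universal derivation. The tensor $\Tr(\kappa_E(d)\kappa_E(d))\in\Omega_R\otimes\Omega_R$ is skew. \emph{Mukai's form} $\omega_E$ is half its image in $\Omega^2_R$. Thus
\begin{equation}\label{contraction}
\iota_\xi\omega_E=\Tr(\kappa_E(\xi)\kappa_E(d))\qquad\text{for }\xi\in\Der(R,R).
\end{equation}
Represent $E$ by a bounded complex of vector bundles $K^n$. The \v Cech representative of $\kappa_E$ given by local connections is triangular, so $\omega_E=\sum(-1)^n\omega_{K^n}$. In particular $\omega_E$ is additive in triangles.

The next two lemmas are variants of well-known facts. We prove them because both $X$ and the base are singular. For a complete local ring $(A,\fm)$ with residue field $\CC$, we put $\hO^p_A=\varprojlim\Omega^p_{A/\fm^n}$.

\begin{lemma}\label{closed}
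If $R=A$ is complete local with residue field $\CC$, then the image of $\omega_E$ in $\hO^2_A$ is exact. If $R$ is of finite type, then $d\omega_E=0$.
\end{lemma}
\begin{proof}
The second claim follows from the first by completing at all points. For the first we may assume that $E$ is a vector bundle of rank $r$, with closed fibre $E_0$. On a finite affine cover of $X$, the formal deformation $E$ is given by a cocycle $g_{ij}$ with values in $1+\EEnd(E_0)\widehat\otimes\fm$. Put
\[
\mu(g,h)=\tr(g^{-1}dg\wedge dh\,h^{-1}),\qquad \chi(g)=\tfrac13\tr\big((g^{-1}dg)^3\big).
\]
Up to a constant factor, $\omega_E$ is the integral of the \v Cech cocycle $\mu(g_{ij},g_{jk})$, where $d$ acts only on $A$.

On the formal group of $GL_r$ we have $d\chi=0$ and the Polyakov--Wiegmann identity $d\mu(g,h)=\chi(g)+\chi(h)-\chi(gh)$. The formal Poincar\'e lemma gives forms $\Gamma$ and $\Lambda$ with $\chi=d\Gamma$ and
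\[
\mu(g,h)=\Gamma(g)+\Gamma(h)-\Gamma(gh)+d\Lambda(g,h).
\]
If we use the radial homotopy in exponential coordinates, these forms are invariant under conjugation. They can therefore be evaluated on the $g_{ij}$ without trivializing $E_0$. So $\mu(g_{ij},g_{jk})$ differs from $d\Lambda(g_{ij},g_{jk})$ by a \v Cech coboundary. Extend $\int$ from cocycles to a linear form $\ell$ on all $2$-cochains of $\cO_X$. Then $\int\mu(g_{ij},g_{jk})=d\,\ell(\Lambda(g_{ij},g_{jk}))$.
\end{proof}

A \emph{small extension} is a surjection $A'\to A$ of finite local $\CC$-algebras with kernel $\CC\eps$.

\begin{lemma}\label{traceobs}
Let $A'\to A$ be a small extension. Let $E_0$ be a bounded above complex of vector bundles on $X$ which is perfect. Let $\partial'$ be a degree one endomorphism of $E_0\otimes A'$ lifting the differential of $E_0$, such that $\partial'^2=\eps o$. Then $o$ is a cocycle, and its class in $\Ext^2(E_0,E_0)$ has trace zero.
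\end{lemma}
\begin{proof}
Since $\partial'$ commutes with its square, $o$ is a cocycle. Let $E$ be the complex over $A$ induced by $\partial'$. For $m\gg0$ the truncation $K=\tau_{\ge-m}E$ is a bounded complex of vector bundles, and $\psi:E\to K$ is a surjective quasi-isomorphism. Choose a finite affine cover of $X$. On its members, lift the graded bundle $K$ to $A'$, and lift its differential and $\psi$ to maps $\partial_i$ and $\psi_i$. On overlaps choose isomorphisms $g_{ij}$ lifting the identity. In the total \v Cech complex define
\begin{align*}
\eps o_K&=(\partial_i^2,\ g_{ij}\partial_j-\partial_ig_{ij},\ g_{ij}g_{jk}-g_{ik}),\\
\eps h&=(\partial_i\psi_i-\psi_i\partial',\ g_{ij}\psi_j-\psi_i).
\end{align*}
Expanding shows that the coboundary of $h$ is $o_K\psi-\psi o$. So $o_K$ is a cocycle representing the class of $o$. Only its last component contributes to the trace, and this contribution is the obstruction to lifting $\det K$ to $A'$. Since $H^1(\cO_X)=0$, the line bundle $\det K$ is pulled back from $X$, so it lifts.
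\end{proof}

\section{Poisson structure on moduli of simple sheaves}\label{secpoisson}

In this section we prove Theorem \ref{main}(1). A non-perfect sheaf has no trace map, so we take traces on a perfect approximation of it.

\subsection{The bracket}

\begin{definition}
A \emph{covector} of a family $F$ over $R$ is a natural transformation $\lambda:\Ext^1(F,F\otimes N)\to N$ of functors of the $R$-module $N$. A \emph{presentation} $(P,a,b)$ of $\lambda$ consists of a perfect complex $P$, a class $a\in\Ext^1(F,P)$ and a morphism $b:P\to F$ such that
\[
\lambda(v)=\Tr(avb)\qquad\text{for all }v.
\]
An \emph{approximation} of $F$ is a morphism $b:P\to F$, with $P$ perfect, whose cone has cohomology only in degrees $\le-3$.
\end{definition}

Approximations exist: take the first three terms of a resolution by vector bundles.

\begin{lemma}\label{pairing}
(1) Given an approximation $b:P\to F$, every covector has a presentation of the form $(P,a,b)$.

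(2) Let $\lambda,\lambda'$ be covectors and let $(P,a,b)$ be any presentation of $\lambda$. Then $\pi(\lambda,\lambda'):=\lambda'(ba)\in R$ does not depend on the presentation. The pairing $\pi$ is skew, $R$-bilinear and compatible with base change.
\end{lemma}
\begin{proof}
(1) The map $\Ext^1(F,F\otimes N)\to\Ext^1(P,F\otimes N)$ is bijective for every $N$, by the condition on the cone. Apply Lemma \ref{represent}.

(2) Let $(P',a',b')$ be a presentation of $\lambda'$. The classes $a'b$ and $ab'$ have degree one and go between perfect complexes. Hence
\[
\lambda'(ba)=\Tr(a'b\,ab')=-\Tr(ab'\,a'b)=-\lambda(b'a').
\]
This proves independence and skew-symmetry. Linearity in $\lambda'$ is clear. For an $R$-algebra $B$, a covector of $F$ gives a covector of $F_B$ by restriction to $B$-modules, and presentations pull back.
\end{proof}

If $F$ is pulled back to $B$ from a chart $\Spec R$, its covectors are the elements of $\Omega_R\otimes B$. They separate the elements of $\Ext^1(F,F)=\Der(R,B)$. So
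\[
\nu_F(\lambda):=ba
\]
depends only on $\lambda$, and $\pi(\lambda,\lambda')=\lambda'(\nu_F\lambda)$. In particular, for a single simple sheaf we get a map $\nu_F:\Ext^1(F,F)^*\to\Ext^1(F,F)$.

\begin{proposition}\label{corank}
For $F\in\Spl_\sigma$ we have $\dim\ker\nu_F=c(\sigma)$ and
\[
\im\nu_F=\ker\big(\Ext^1(F,F)\to\Hom_\sg(F,F[1])\big).
\]
If $F$ is perfect, then $\nu_F$ is inverse to the Serre duality map $u\mapsto\Tr(u\,\cdot)$.
\end{proposition}
\begin{proof}
Take $G=F$ in Lemma \ref{tate}. The map $\Ext^1(F,F)^*\to\Ext^1(F,F)$ constructed there is $\nu_F$, computed with the approximation $Q_m\to F$. Its kernel is the cokernel of $\CC=\End(F)\to\End_\sg(F)$, and its image is as stated. For perfect $F$ use the presentation $(F,u,\id)$.
\end{proof}

Let $\cU\to\CCoh$ be a representable \'etale morphism and $f\in\Gamma(\cU,\cO)$. Consider a morphism $\Spec R\to\cU$ with underlying family $F$, and write $f(F)\in R$ for the pullback of $f$. A class $v\in\Ext^1(F,F\otimes N)$ extends this morphism to $\Spec(R\oplus N)$, and the pullback of $f$ is then $f(F)+df_F(v)$ with $df_F(v)\in N$. This defines a covector $df_F$. It is compatible with base change, is a derivation in $f$, and satisfies
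\begin{equation}\label{df}
df_F(\kappa_F(\xi))=\xi(f(F)).
\end{equation}
By Lemma \ref{pairing}, the formula
\[
\{f,g\}(F)=\pi(df_F,dg_F)
\]
defines a skew biderivation of $\Gamma(\cU,\cO)$, compatible with \'etale restriction.

\subsection{Extensions with perfect cone}\label{secT}
Let $F$ and $G$ be families over $S=\Spec R$ and $S'=\Spec R'$, both of finite type. Choose a resolution $(P,\partial)\to F$ in which $P^{-j}$ is a finite sum of copies of $\cO_X(-m_j)\otimes R$. Take $m_j$ so large that no $G_{s'}(m_j)$ has higher cohomology. Then $C=\Hom^\bullet(P,G)$, computed on $X\times S\times S'$, is a complex of finitely generated projective $R\otimes R'$-modules. It computes $\Ext^*(F,G\otimes N)$ after any base change and for any module $N$.

The cocycles $e\in C^3$ form a closed subscheme of the total space of $C^3$. Over it we have the complex $E=P\oplus G[2]$ with differential $\left(\begin{smallmatrix}\partial&0\\ e&0\end{smallmatrix}\right)$, and an exact triangle
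\begin{equation}\label{triangle}
G[2]\xrightarrow{\ \gamma\ }E\xrightarrow{\ b\ }F\longrightarrow G[3]
\end{equation}
whose last arrow is the class of $e$, up to sign.

\begin{definition}
We denote by $T=T(F,G)$ the locus of points $t$ of this scheme at which $E_t$ is perfect, and by $p:T\to S$ and $q:T\to S'$ the projections.
\end{definition}

A high syzygy of $E$ is flat over the base, and $T$ is the locus where its fibres are locally free. So $T$ is open, and $E$ is perfect on $X\times T$. Over $T$, the morphism $b$ is an approximation. By Lemma \ref{tate},
\begin{equation}\label{image}
(s,s')\in(p,q)(T)\iff F_s\cong G_{s'}[3]\text{ in }D_\sg(X).
\end{equation}

\begin{lemma}\label{fields}
Let $\Spec B\subset T$ be open and let $N$ be a $B$-module. There is a map $\tilde\kappa:\Der_{R'}(B,N)\to\Ext^1(F_B,E\otimes N)$ such that
\[
\kappa_E(\xi)=\tilde\kappa(\xi)\,b,\qquad\kappa_F(\xi)=b\,\tilde\kappa(\xi).
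\]
If $F$ is complete, then $\tilde\kappa$ is surjective.
\end{lemma}
\begin{proof}
The equation of $T$ is $e\partial=0$. So an $R'$-linear derivation $\xi$ is the same as a pair $(D,e_1)$, with $D\in\Der(R,N)$ and $e_1=\xi(e)\in C^3\otimes N$, such that
\[
e\,D(\partial)+e_1\partial=0.
\]
Then $(D(\partial),e_1):P\to E\otimes N$ is a cocycle of degree one. Let $\tilde\kappa(\xi)$ be its class. The two formulas follow by differentiating the differentials of $E$ and $P$.

Let $F$ be complete and $a\in\Ext^1(F_B,E\otimes N)$. Choose $D$ with $\kappa_F(D)=ba$. The cocycle $eD(\partial)$ represents $eba=0$ in $H^4(C\otimes N)$. So $D$ extends to a derivation $\xi=(D,e_1)$. The class $a-\tilde\kappa(\xi)$ is killed by $b$, hence comes from $\Ext^3(F_B,G\otimes N)=H^3(C\otimes N)$. Adding a suitable cocycle to $e_1$ makes it zero.
\end{proof}

Suppose that $(S,F)$ is a chart. Taking for $N$ the residue field at $t\in T$ and using Lemma \ref{pairing}(1), we obtain
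\begin{equation}\label{vertical}
dp(\ker dq)=b\,\Ext^1(F_s,E_t)=\im\nu_{F_s},\qquad s=p(t).
\end{equation}

\subsection{The Jacobi identity}

\begin{theorem}\label{poisson}
For every representable \'etale morphism $\cU\to\CCoh$, the bracket on $\Gamma(\cU,\cO)$ satisfies the Jacobi identity. In particular $\Spl$ is a Poisson algebraic space, with Poisson tensor $\nu_F$ at $F$.
\end{theorem}
\begin{proof}
It suffices to check the identity after pullback to each affine $S$ of finite type which is smooth over $\cU$. The family $F$ over $S$ is complete. Let $G$ be a third syzygy of $F$, viewed as a family over a second copy $S'$ of $S$. The tautological class in $\Ext^3(F,G)$ over the diagonal has perfect cone, so $p:T\to S$ has a section. It therefore suffices to check the identity on each affine open $\Spec B\subset T$. We keep the same names for the pullbacks of functions to $B$.

For $f\in\Gamma(\cU,\cO)$, choose a presentation $(E,a_f,b)$ of $df_{F_B}$, with $b$ as in \eqref{triangle}. By Lemma \ref{fields} there is a derivation $\xi_f$ of $B$ with $\kappa_E(\xi_f)=a_fb$ and $\kappa_F(\xi_f)=ba_f$. By \eqref{df} and \eqref{contraction},
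\begin{gather*}
\xi_f(g)=dg_F(ba_f)=\{f,g\},\\
\iota_{\xi_f}\omega_E=\Tr(a_fb\,\kappa_E(d))=\Tr(a_f\,\kappa_F(d)\,b)=df .
\end{gather*}
Cartan's formulas hold for K\"ahler forms over any algebra. As $\omega_E$ is closed by Lemma \ref{closed}, they give $L_{\xi_f}\omega_E=0$, and hence $\iota_{[\xi_f,\xi_g]}\omega_E=L_{\xi_f}dg=d\{f,g\}$. Contracting with $\xi_h$, we find
\[
\{h,\{f,g\}\}=-[\xi_f,\xi_g](h)=-\{f,\{g,h\}\}+\{g,\{f,h\}\},
\]
which is the Jacobi identity.

For $U\to\Spl$ \'etale, let $\cU$ be the pullback to $U$ of the gerbe of simple sheaves. Then $\Gamma(\cU,\cO)=\Gamma(U,\cO)$, which gives the last assertion.
\end{proof}

\begin{remark}
A function on an open subset of a Simpson moduli space of semistable sheaves is the same as a function on the corresponding open substack of $\CCoh$. So Theorem \ref{poisson} also makes all these projective schemes Poisson, including at the strictly semistable points.
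\end{remark}

\section{Symplectic leaves of $\Spl$}\label{secstrata}

We now finish the proof of Theorem \ref{main} and prove Theorem \ref{slice}. Both rest on the smoothness of $p$ and $q$, which holds however singular $S$ and $S'$ are.

\subsection{Smoothness of the projections}

\begin{proposition}\label{smooth}
(1) If $(S,F)$ is a chart, then $q:T\to S'$ is smooth.

(2) If $(S',G)$ is a chart, then $p:T\to S$ is smooth.
\end{proposition}
\begin{proof}
Let $A'\to A$ be a small extension. An $A$-point of $T$ gives families over $A$, which we call $F$ and $G$ in this proof, and a class $e\in\Ext^3(F,G)$ with perfect cone. A subscript $0$ denotes the closed fibre. In case (1) we are given a lift of $G$ to $A'$, and $F_0$ is simple. In case (2) we are given a lift of $F$, and $G_0$ is simple.

It suffices to lift the other sheaf and the class $e$. Indeed, the lifted sheaf comes from an $A'$-point of the chart, by completeness. Coboundaries in $C^3$ lift, so the lifted class is represented by a lift of the given cocycle.

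\emph{Step 1: resolutions.} Construct resolutions $P\to F$ and $Q\to G$ simultaneously, with $P^{-j}$ and $Q^{-j}$ sums of copies of $\cO_X(-m_j)\otimes A$. For the sheaf whose lift is given, take the reduction of a resolution of that lift. Choose $m_j$ so large that $Z(m_j)$ has no higher cohomology whenever $Z$ is an $i$-th syzygy of $F_0$ or $G_0$ with $0\le i\le j$. We claim that
\begin{equation}\label{naive}
H^k\Hom^\bullet(P,Q)\to\Ext^k(F,G)
\end{equation}
is surjective for $k=1$ and bijective for $k\ge2$.

The complex $\Hom^\bullet(P,G)$ computes Ext. So it is enough to show that $H^k\Hom^\bullet(P,\widetilde Q)=0$ for $k\ge2$, where $\widetilde Q$ is the exact complex $Q\to G$ with $G$ in degree $1$. Let $Z_i$ be the $i$-th syzygy of $G$. We construct a null-homotopy of a cocycle of degree $k$ on $P^{-j}$ by induction on $j$. At each step we must lift a map $P^{-j}\to Z_{j+1-k}$ to $Q^{k-1-j}$. The obstruction lies in $\Ext^1(P^{-j},Z_{j+2-k})$, which vanishes because $j+2-k\le j$. This proves the claim. The same argument applies to the pairs $(P,P)$ and $(Q,Q)$, and to the closed fibres.

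\emph{Step 2: the obstruction.} By \eqref{naive} we can represent $e$ by a cocycle in $\Hom^3(P,Q)$. Then $E$ is represented by $P\oplus Q[2]$ with differential $\left(\begin{smallmatrix}\partial_P&0\\ e&\partial_Q\end{smallmatrix}\right)$. Lift this matrix to a lower triangular matrix $\partial'$ over $A'$, using the given lift for one diagonal entry. Write $\partial'^2=\eps o$. Then $o$ is a $2$-cocycle in the subcomplex
\[
J=\Hom^\bullet(P_0,E_0)\ \text{ in case (1)},\qquad J=\Hom^\bullet(E_0,Q_0[2])\ \text{ in case (2)}
\]
of $\End^\bullet(E_0)$. If $o$ is the coboundary of $h\in J^1$, then $\partial'-\eps h$ is a lower triangular differential with the prescribed diagonal entry. Its diagonal entries resolve flat lifts of $F$ and $G$, and its remaining entry lifts $e$. So we must show that $[o]=0$ in $H^2(J)$.

\emph{Step 3: vanishing.} The complex $J$ is an extension of $\End^\bullet(P_0)$, respectively $\End^\bullet(Q_0)$, by $\Hom^\bullet(P_0,Q_0[2])$. By Step 1 and the four lemma, $H^2(J)$ injects into $\Ext^2(F_0,E_0)$, respectively $\Ext^2(E_0,G_0[2])$. Let $\bar o$ be the image of $[o]$. By \eqref{duality} and \eqref{triangle}, these two groups are dual to
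\begin{align*}
\Hom(E_0,F_0)&=\End(F_0)\,b=\CC b&&\text{in case (1)},\\
\Hom(G_0[2],E_0)&=\gamma\End(G_0)=\CC\gamma&&\text{in case (2)}.
\end{align*}
So $\bar o$ vanishes if $\Tr(\bar ob)$, respectively $\Tr(\gamma\bar o)$, does. In both cases this number is the trace of the class of $o$ in $\Ext^2(E_0,E_0)$. It is zero by Lemma \ref{traceobs}.
\end{proof}

\subsection{The leaves}\label{secleaves}
For a chart $(S,F)$, let $S_\sigma$ be the inverse image of $\Spl_\sigma$.

\begin{proposition}\label{strata}
The set $\Spl_\sigma$ is nonempty and locally closed. With its reduced structure it is smooth, and its tangent space at $F$ is $\im\nu_F$, of dimension $\dim\Ext^1(F,F)-c(\sigma)$.
\end{proposition}
\begin{proof}
Nonemptiness is Lemma \ref{exist}. The other claims can be checked on a chart $(S,F)$. Choose a single sheaf $G_0$ of class $\sigma[-3]$, viewed as a family over a point, and put $T_0=T(F,G_0)$. This scheme is smooth by Proposition \ref{smooth}(1), and its image in $S$ is $S_\sigma$ by \eqref{image}. So $S_\sigma$ is constructible. This holds for every chart and every class.

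Choose a chart $(S',G)$ with $S'_{\sigma[-3]}$ nonempty. As this set is constructible, we may shrink $S'$ so that it is nonempty, closed and smooth. Let $T=T(F,G)$. Both $p$ and $q$ are smooth. By \eqref{image}, the open set $p(T)$ contains $S_\sigma$, and
\[
p^{-1}(S_\sigma)=q^{-1}(S'_{\sigma[-3]}).
\]
The right side is closed in $T$ and smooth. Since $T\to p(T)$ is smooth and surjective, $S_\sigma$ is closed in $p(T)$ and smooth.

The rank of $\nu_{F_s}$ is lower semicontinuous in $s$, being the rank of the matrix of brackets of a set of generators of $R$. The dimension of $T_sS$ is upper semicontinuous. On $S_\sigma$ the two differ by the constant $c(\sigma)$, by Proposition \ref{corank}. Hence both are locally constant on $S_\sigma$.

By \eqref{vertical}, the differential of the surjection $T_0\to S_\sigma$ has image $\im\nu_{F_s}$ at every point over $s$. So $\im\nu_{F_s}\subset T_sS_\sigma$. By generic smoothness, equality holds somewhere on each connected component of $S_\sigma$. As the rank is locally constant, equality holds everywhere.
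\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Parts (1) and (2) are Theorem \ref{poisson} and Proposition \ref{strata}. By the latter, Hamiltonian vector fields are tangent to the smooth space $\Spl_\sigma$ and span its tangent spaces. So $\Spl_\sigma$ is a Poisson subspace with nondegenerate bracket, and its connected components are symplectic leaves. The form
\begin{equation}\label{alpha}
\alpha(\nu_F\lambda,v)=\lambda(v)
\end{equation}
on $\Spl_\sigma$ is closed by the Jacobi identity. For $\sigma=0$, Proposition \ref{corank} gives $\alpha(u,v)=\Tr(uv)$. This proves (3).

By Proposition \ref{corank}, $\nu_F$ is bijective exactly when $c(\sigma)=0$, that is, when $\dim\End_\sg(F)\le1$. In this case the smooth subspace $\Spl_\sigma$ has the same tangent space at $F$ as $\Spl$. The two therefore coincide near $F$, which proves (4).
\end{proof}

\subsection{Transversal slices}
We use Weinstein's splitting theorem \cite{We} in its formal version (compare \cite{Ka}). A complete Noetherian local Poisson algebra with residue field $\CC$ is a Poisson product $A[[x_1,y_1,\dots,x_n,y_n]]$, where the $x_i,y_i$ are Darboux coordinates and $\{A,A\}\subset\fm_A$.

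This needs no smoothness. By Zariski's lemma, a derivation $\delta$ with $\delta(y)=1$, for some $y$ in the maximal ideal, identifies the ring with $(\ker\delta)[[y]]$. Suppose that $x,y$ are in the maximal ideal and $u=\{x,y\}$ is a unit. Apply the lemma to $u^{-1}\{x,\cdot\}$ and replace $y$ by $\int_0^yu^{-1}dy$, so that $\{x,y\}=1$. The derivations $\{x,\cdot\}$ and $\{\cdot,y\}$ now commute, and the ring is a power series ring in $x,y$ over their common kernel. One concludes by induction.

\begin{proof}[Proof of Theorem \ref{slice}]
Fix a chart $(S',G)$ and a point $s'\in S'_{\sigma[-3]}$. Let $(S,F)$ be any chart and $s\in S_\sigma$. Choose splittings at $s$ and $s'$, and let $\Sigma=\Spf A$ and $\Sigma'$ be the slices on which the Darboux coordinates vanish. The tangent space of $\Sigma$ is a complement of $\im\nu_{F_s}$, so it has dimension $c(\sigma)$. We will show that $\Sigma$ is Poisson isomorphic to $\Sigma'$ with the opposite bracket. As $\Sigma'$ does not depend on $F_s$, this proves the theorem.

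\emph{Step 1: an isomorphism of formal schemes.} Choose $t\in T(F,G)$ over $(s,s')$. Since $dp$ and $dq$ are surjective,
\[
T_sS/dp(\ker dq)\cong T_{s'}S'/dq(\ker dp).
\]
The left side has dimension $c(\sigma)=c(\sigma[-3])$ by \eqref{vertical}. The smooth fibre $p^{-1}(s)$ maps to $S'_{\sigma[-3]}$, so $dq(\ker dp)\subset\im\nu_{G_{s'}}$. Comparing dimensions, we see that equality holds.

Hence the Darboux coordinates of $S'$ have independent differentials on $\ker dp$, and $p^{-1}(\Sigma)\cap q^{-1}(\Sigma')$ is formally smooth over $\Sigma$ at $t$. Choose a section through $t$, and compose it with $q$ to get $\phi:\Sigma\to\Sigma'$. By \eqref{vertical}, $d\phi$ is injective, so $\phi$ is a closed embedding. In the same way there is a closed embedding $\Sigma'\to\Sigma$. A surjective endomorphism of a Noetherian ring is bijective, so $\phi$ is an isomorphism.

\emph{Step 2: comparison of the brackets.} Identify $\Sigma'$ with $\Sigma$ by $\phi$, and let $\nu,\nu':\hO^1_A\to\Der(A,A)$ be the two Poisson structures. By the splittings, $\nu_F$ and $\nu_G$ are block diagonal along the slices, with tangential blocks $\nu$ and $\nu'$. Pull back \eqref{triangle} to $A$ along the section, and let $\omega\in\hO^2_A$ be Mukai's form of $E$. We claim that
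\begin{equation}\label{gauge}
\nu'(\theta-\iota_{\nu\theta}\omega)=-\nu\theta\qquad\text{for all }\theta\in\hO^1_A.
\end{equation}

Put $\xi=\nu\theta$. Extend $\theta$ by zero in the Darboux directions to a covector of $F$, and choose a presentation $(E,a,b)$ of it. Then $ba=\kappa_F(\xi)$. So the class $w=\kappa_E(\xi)-ab$ satisfies $bw=0$, and $w=\gamma a'$ for some $a'\in\Ext^3(E,G)$. We have $\gamma a'\gamma=w\gamma=\gamma\kappa_G(\xi)$. Since $\Ext^{-2}(G,F)=0$, this gives $a'\gamma=\kappa_G(\xi)$.

Consider the covector $\eta(v)=\Tr(\gamma va')$ of $G$. Its restriction to the slice is
\[
\eta(\kappa_G(d))=\Tr(\kappa_E(d)\,w)=-\Tr(w\,\kappa_E(d))=\theta-\iota_\xi\omega .
\]
If $\lambda$ is a covector of $G$ with presentation $(P_1,a_1,b_1)$, then $\gamma b_1$ has even degree, so
\[
\pi(\lambda,\eta)=\Tr(\gamma b_1\,a_1a')=\Tr(a_1a'\,\gamma b_1)=\lambda(\kappa_G(\xi)).
\]
Thus $\nu_G\eta=-\kappa_G(\xi)$. Taking tangential components proves \eqref{gauge}.

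\emph{Step 3: Moser's argument.} Write $\omega^\flat(\xi)=\iota_\xi\omega$. Since $\{A,A\}\subset\fm$, the map $\omega^\flat\nu$ sends $\hO^1_A$ into $\fm\hO^1_A$. So we can define
\[
\nu_\tau=\nu\,(1-\tau\omega^\flat\nu)^{-1},\qquad\tau\in\CC .
\]
Then $\nu_0=\nu$, and $\nu_1=-\nu'$ by \eqref{gauge}.

Each $\nu_\tau$ is a Poisson structure, being a gauge transform of $\nu$ in the sense of \cite{SW}. The usual proof applies to the singular ring $A$. Namely, a skew map is Poisson if and only if its graph is closed under
\[
[(\xi_1,\theta_1),(\xi_2,\theta_2)]=([\xi_1,\xi_2],\,L_{\xi_1}\theta_2-\iota_{\xi_2}d\theta_1),
\]
and $(\xi,\theta)\mapsto(\xi,\theta-\tau\iota_\xi\omega)$ preserves this operation because $d\omega=0$.

By Lemma \ref{closed}, $\omega=d\beta$. Subtracting an exact form, we may assume $\beta\in\fm\hO^1_A$. Put $\zeta_\tau=\nu_\tau\beta$. Writing $\beta$ as a sum of forms $h_1dh_2$ and using the Jacobi identity, we get
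\[
\zeta_\tau\{f,g\}_\tau-\{\zeta_\tau f,g\}_\tau-\{f,\zeta_\tau g\}_\tau=\omega(\nu_\tau df,\nu_\tau dg)=-\tfrac{d}{d\tau}\{f,g\}_\tau .
\]
The derivation $\zeta_\tau$ takes values in $\fm^2$. So the equation $\frac d{d\tau}\psi_\tau=\psi_\tau\zeta_\tau$, $\psi_0=\id$, has a solution in automorphisms of $A$, polynomial in $\tau$ modulo each power of $\fm$. By the last display, $\psi_\tau\{\psi_\tau^{-1}f,\psi_\tau^{-1}g\}_\tau$ does not depend on $\tau$. Hence $\psi_1$ identifies $-\nu'$ with $\nu$.
\end{proof}

\section{Normal K3 surfaces and a finiteness criterion}\label{secnormal}

Let $U\subset X$ be the smooth locus. When $X$ is normal we use the following result of Buchweitz and Orlov \cite{Bu,O2}. Completion gives a fully faithful functor to a product of stable categories of maximal Cohen--Macaulay modules,
\begin{equation}\label{orlov}
D_\sg(X)\to\prod_{x\in\Sing X}\underline{\mathrm{MCM}}(\widehat\cO_{X,x}),
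\end{equation}
and every object of the target is a direct summand of an object in the image.

\subsection{The equation of the slice}
Let $X$ be normal and let $F$ be a simple reflexive sheaf. For $x\in\Sing X$, the deformation functor $D_x$ of the module $F_x$ has finite dimensional tangent space $\Ext^1(F_x,F_x)$. It therefore has a hull $\Def(F_x)$ \cite{Sc}.

Let $U_x$ be the punctured spectrum of $\cO_{X,x}$, and let $M\in D_x(A)$. On $U_x$, the line bundle $\det M\otimes(\det F_x)^{-1}$ is a deformation of the trivial one. The logarithms of its transition functions give a class
\[
\lambda_x(M)\in H^1(U_x,\cO)\otimes\fm_A=H^2_x(\cO_X)\otimes\fm_A .
\]
Since $H^1(\cO_X)=0$, we have an exact sequence
\begin{equation}\label{loccoh}
0\to H^1(U,\cO)\to\bigoplus_xH^2_x(\cO_X)\to H^2(\cO_X)=\CC .
\end{equation}
Let $\rho_x(M)\in\fm_A$ be the image of $\lambda_x(M)$ under the last map. This defines a function $\rho_x$ on $\Def(F_x)$. The equation in Theorem \ref{normal} is
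\begin{equation}\label{residue}
\sum_{x\in\Sing X}\rho_x=0 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{normal}(1)]
Let $G$ be a simple torsion-free sheaf of class $\sigma[1]$ (Lemma \ref{exist}). For $m\gg0$ the kernel $F$ of $H^0(G(m))\otimes\cO_X(-m)\to G$ is nonzero and reflexive, of class $\sigma$. We have $\Ext^1(G,\cO_X(-m))=H^1(G(m))^*=0$, so every endomorphism of $F$ extends to $H^0(G(m))\otimes\cO_X(-m)$. The extension induces a scalar on $G$, hence on $H^0(G(m))$. So $F$ is simple.

Now let $F\in\Spl_\sigma$ be any reflexive sheaf. By \eqref{orlov} we have $\Hom_\sg(F,F[1])=\bigoplus_x\Ext^1(F_x,F_x)$. Proposition \ref{corank} gives
\begin{equation}\label{loctriv}
\im\nu_F=\ker\Big(\Ext^1(F,F)\to\bigoplus_x\Ext^1(F_x,F_x)\Big)=H^1(\EEnd F).
\end{equation}
The space $H^2(\EEnd F)$ is dual to $\Hom(\EEnd F,\cO_X)=H^0(U,\EEnd F)=\CC$. This proves the dimension formula. It also shows that the trace, extended from $U$ by normality, is an isomorphism $H^2(\EEnd F)\to H^2(\cO_X)$.

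Let $D\subset\prod D_x$ and $H\subset\prod\Def(F_x)$ be defined by \eqref{residue}, so that $H$ is a hull of $D$. By \eqref{loccoh}, localization maps the deformation functor $D_F$ of $F$ to $D$. We claim that $D_F\to D$ is smooth.

Take a small extension $A'\to A$, a deformation $F_A$, and lifts $M_x$ of its stalks to $A'$ satisfying \eqref{residue}. Choose a finite affine cover $(V_i)$ of $X$, with each singular point in just one member, and lifts $F_i$ of $F_A|_{V_i}$ inducing the $M_x$. On the overlaps, which lie in $U$, choose isomorphisms $g_{ij}$ lifting the identity. The obstruction to gluing is a class $o\in H^2(\EEnd F)$.

By \eqref{loccoh} there is a deformation $L$ of $\det F|_U$ over $A'$ with local classes $\lambda_x(M_x)$, and it reduces to $\det F_A$. The group $H^1(V_i\cap U,\cO)$ is the sum of the $H^2_x(\cO_X)$ for singular $x\in V_i$. Hence $L\cong\det F_i$ on $V_i\cap U$. As units lift, these isomorphisms can be chosen to lift a fixed isomorphism over $A$. They turn $\det g_{ij}$ into functions $1+\eps c_{ij}$, and $\tr(o)$ is the class of the coboundary of $(c_{ij})$. So $o=0$, which proves the claim.

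It follows that the completion of $\Spl$ at $F$ is formally smooth over $H$. The relative tangent space is $\im\nu_F$, by \eqref{loctriv}. The differentials of the Darboux coordinates form a basis of its dual. Therefore their zero locus $\Sigma_\sigma$ maps isomorphically to $H$.
\end{proof}

\subsection{Finiteness of the number of leaves}

\begin{proof}[Proof of Theorem \ref{normal}(2)]
If $X$ is not normal, it has infinitely many singular points $x$. The skyscraper sheaves $\cO_x$ form a bounded family. They have distinct classes, since $\cO_x$ fails to be perfect exactly at $x$. So the partition is not locally finite.

Let $X$ be normal with a singular point $x$ which is not ADE, hence not rational. Let $\widetilde V$ be a resolution of a small Stein neighbourhood of $x$. The group $H^1(\widetilde V,\cO)/H^1(\widetilde V,\mathbb Z)$ is uncountable. By negative definiteness of the exceptional curves it embeds in the analytic local class group, and hence in the class group of $\widehat\cO_{X,x}$. So the target of \eqref{orlov} has uncountably many indecomposable objects. By the Krull--Schmidt theorem, $D_\sg(X)$ has uncountably many isomorphism classes. All of them occur in $\Spl$, so some chart meets infinitely many.

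Now let $X$ have at worst ADE singularities. Each $\widehat\cO_{X,x}$ has finitely many indecomposable maximal Cohen--Macaulay modules \cite{AV}. By \eqref{orlov} there are countably many classes $\sigma$. An irreducible complex variety is not a countable union of proper closed subsets. By Noetherian induction, a chart $(S,F)$ is therefore a finite union of the locally closed sets $S_\sigma$.

Let $L$ be a connected component of $S_\sigma$. Hamiltonian vector fields preserve the ideal of $\overline L$, so every leaf which meets $\overline L$ is contained in it. Thus $\overline L\setminus L$ is a finite union of leaves. They have even dimension, so $\overline L\setminus L$ has codimension at least two. Hence the form $\alpha$ extends to a symplectic form on the smooth locus of the normalization of $\overline L$. It remains to show that $\alpha$ extends to a regular form on a resolution of $\overline L$.

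Let $\widetilde X\to X$ be the minimal resolution. It is a smooth K3 surface with $H^2(\cO_{\widetilde X})=H^2(\cO_X)$. For a smooth variety $Y$, Mukai's form is a homomorphism $K_0(\widetilde X\times Y)\to H^0(\Omega^2_Y)$. The kernel of the restriction to $K_0(U\times Y)$ is generated by the sheaves $\cO_C(k)\boxtimes V$, with $C\cong\PP^1$ exceptional and $V$ a vector bundle on $Y$. These families are locally constant on $Y$, so their forms vanish. We obtain a homomorphism
\[
\omega:K_0(U\times Y)\to H^0(\Omega^2_Y).
\]
It commutes with smooth pullback in $Y$. On a perfect complex on $X\times Y$ it agrees with Mukai's form, as one sees by pulling the complex back to $\widetilde X\times Y$.

Consider the smooth surjection $p:T_0\to S_\sigma$ from the proof of Proposition \ref{strata}. For tangent vectors $\xi_1,\xi_2$ of $T_0$ and $a=\tilde\kappa(\xi_1)$, Lemma \ref{fields} and \eqref{alpha} give
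\[
\omega_E(\xi_1,\xi_2)=\Tr(ab\,\kappa_E(\xi_2))=\Tr(a\,\kappa_F(\xi_2)\,b)=\alpha(\kappa_F(\xi_1),\kappa_F(\xi_2)).
\]
So $p^*\alpha=\omega_E$. In $K_0(U\times T_0)$ we have $[E]=[F]+[G_0]$, and $G_0$ is constant. Therefore $\alpha=\omega([F])$ on $L$. If $Y\to\overline L$ is a resolution and $F_Y$ is the pullback family, then $\omega([F_Y])$ is the required extension.
\end{proof}

\subsection{Nodal quartics in $\PP^3$}

\begin{example}\label{nodes}
Let $X$ be a nodal quartic and let $F$ be the ideal sheaf of a smooth curve on $X$ passing through exactly $k\ge1$ nodes. Then $F$ is reflexive of rank one and $\EEnd F=\cO_X$, so its leaf is a point.

At each of the $k$ nodes, with equation $xy=z^2$, the stalk is the non-free reflexive module $M$ of rank one. Its stable endomorphism ring and $\Ext^1(M,M)$ have dimension one. Its hull has ring $\CC[t]/(t^2)$. Indeed, the cokernel of
\[
\begin{pmatrix}x&z+t\\ z-t&y\end{pmatrix}
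\]
is a first order deformation. It is obstructed, because the determinant of any lift of this matrix modulo $t^3$ takes the value $t^2$ at the node, and so is not divisible by $xy-z^2$.

The map $\lambda_x$ embeds $\Ext^1(M,M)$ as the socle of $H^2_x(\cO_X)$. The map $H^2_x(\cO_X)\to H^2(\cO_X)$ is nonzero on the socle, since it is dual to $\CC\to\widehat\cO_{X,x}$. So $\rho_x$ is a nonzero multiple of $t$, and Theorem \ref{normal}(1) gives
\[
\widehat\cO_{\Spl,F}\cong\CC[t_1,\dots,t_k]/(t_1^2,\dots,t_k^2,\ t_1+\dots+t_k).
\]

For $k=1$ the class $\sigma$ of $F$ is nonzero and $c(\sigma)=0$. By Theorem \ref{main}(4), the whole of $\Spl_\sigma$ is then a smooth symplectic open subspace of $\Spl$ which contains no perfect sheaf. For $k\ge2$ the point $F$ is isolated and nonreduced. This happens, with $k=6$, for each of the sixteen conics of a Kummer quartic cut out by its tropes.
\end{example}

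\end{document}
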